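\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\head}[1]{\medskip{\bf #1}}

\begin{document}
\title{Near-spanning cycles in regular Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solving a problem of H\"aggkvist from 1984, Zhan constructed Hamiltonian graphs of order $n$ with minimum degree linear in $n$ and no $(n-2)$-cycle. He asked whether a cubic Hamiltonian graph can miss this length. We show that no regular graph of at least polylogarithmic degree can. Let $G$ be an $r$-regular Hamiltonian graph of large order $n$. (1) $G$ contains an $(n-2j)$-cycle for every positive integer $j\le r/(\log n)^{300}$. (2) If $n$ is even and $r\ge\sqrt n(\log n)^{300}$, then $G$ contains cycles of all even lengths from $4$ to $n$. The degree condition in (2) is best possible apart from the logarithmic factor. Neither result assumes any expansion or additional connectivity. The cubic case remains open.
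\end{abstract}

\section{Introduction}

All graphs are finite and simple, and logarithms have base $2$. We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of a graph $G$. A {\it $k$-cycle} is a cycle with $k$ vertices.

Bondy [2] proved that a Hamiltonian graph of order $n$ and size at least $n^2/4$ has cycles of all lengths, unless it is $K_{n/2,n/2}$. In sparser graphs the lengths just below $n$ are hard to find. Minimum degree $cn$ forces all even lengths up to the longest one minus a constant depending on $c$ [12], and minimum degree three forces $n^{1-o(1)}$ different lengths [5]. Neither theorem reaches $n-2$. The known results on a second long cycle [11, 20] or a second Hamilton cycle [15, 18] do not give a near-spanning cycle that is shorter than the first.

Bipartite graphs have no $(n-1)$-cycle when $n$ is even, so $n-2$ is the first length that a degree condition of this kind could force. H\"aggkvist asked in 1984 for Hamiltonian graphs of large minimum degree that miss it. Zhan [21] recently found them. One of his examples has order $15d-14$, and all of its degrees lie between $d$ and $4d-3$. His graphs are not regular, and he posed the following question, conjecturing a negative answer.

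\head{Question 1.} Does every cubic Hamiltonian graph of order $n\ge6$ have an $(n-2)$-cycle?

\medskip
For regular graphs of higher degree, the closest result we know is that of Adamus [1], who found an $(n-2)$-cycle in every $n/4$-regular Hamiltonian bipartite graph of order $n>8$. We show that polylogarithmic degree is enough, in all regular graphs.

\head{Theorem 1.} {\it Let $n$ be sufficiently large. Every $r$-regular Hamiltonian graph of order $n$ contains an $(n-2j)$-cycle for every positive integer $j\le r/(\log n)^{300}$.}

\head{Theorem 2.} {\it Let $n$ be sufficiently large and let $r\ge\sqrt n(\log n)^{300}$. Every $r$-regular Hamiltonian graph of order $n$ contains a $k$-cycle for every $k\equiv n\pmod 2$ with $500n/r\le k\le n$. If $n$ is even, it contains cycles of all even lengths from $4$ to $n$.}

\medskip
Thus H\"aggkvist's problem has no regular solution of degree at least $(\log n)^{300}$, and regular Hamiltonian bipartite graphs of degree at least $\sqrt n(\log n)^{300}$ are bipancyclic. Zhan's graphs show that regularity cannot be weakened to a ratio of $4$ between the maximum and minimum degrees. The term $\sqrt n$ is needed, since incidence graphs of Desarguesian projective planes are Hamiltonian, are regular of degree about $\sqrt{n/2}$, and have no $4$-cycle. We have not optimized the exponent $300$.

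We open the Hamilton cycle at a sparse random set of edges and close it again inside expanding subgraphs. The general plan of partitioning, balancing and connecting is familiar from work on dense regular graphs such as [14], and decompositions of an edge set into weak expanders appear in [6]. Our Lemma 4 is a weighted, directed variant of the Hamiltonicity theorems of Brada\v c and Janzer [4] and M\"uyesser [16]. Its proof uses their methods, namely random-walk connections, routers and random layers; see also [8]. The new part is Proposition 7. There the graph may have small cuts, the Hamilton cycle may avoid the expanders, and many vertices may lie in no expander at all.

Section 2 contains the proofs, and Section 3 lists some problems that remain open.

\section{Proofs of the main results}

Throughout, $n$ is large, $L=\log n$, and $c>0$ and all implied constants are absolute. An event holds {\it almost surely} if it fails with probability $n^{-\omega(1)}$. Polynomially many such events may therefore be assumed to hold together. We write $\sigma_2(M)$ for the second largest singular value of a matrix $M$, and $M(U,U')$ for the sum of its entries in rows $U$ and columns $U'$. We use the following standard facts.

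\begin{itemize}
\item[(F1)] Chernoff's bounds, with or without replacement, and their adapted form: if $X_1,X_2,\ldots\in[0,1]$ are exposed in turn, then the probability that $\sum\mathbb E(X_i\mid\text{past})\le\mu$ and $\sum X_i\ge2\mu$ is at most $e^{-\mu/3}$.
\item[(F2)] [19] Let $Y$ be a sum of independent positive semidefinite matrices of order at most $n$ and norm at most $\rho$, with $\|\mathbb EY\|\le2$. For $0<\zeta\le1$ we have $\|Y-\mathbb EY\|\le\zeta$ with probability at least $1-2ne^{-\zeta^2/(5\rho)}$.
\item[(F3)] [7] Suppose that every vertex set $X$ of a graph with at most half of the total degree sends out at least $\Phi\sum_{v\in X}\deg(v)$ edges. Then the normalized adjacency matrix has second eigenvalue at most $1-\Phi^2/2$.
\item[(F4)] [13] If all cuts of a weighted graph of order $N$ have weight at least $\kappa>0$, then for each integer $i\ge1$ it has $O(N^{2i})$ cuts of weight at most $i\kappa$.
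\item[(F5)] [10] A network has a flow with prescribed net outflows of sum zero if and only if the prescribed outflow of each vertex set is at most the capacity leaving it. If the data are integers, the flow can be chosen integral.
\end{itemize}

The {\it normalized matrix} of a bipartite graph $K$ has its rows and columns indexed by the two sides. Its entry is $(\deg_K(u)\deg_K(v))^{-1/2}$ for $uv\in E(K)$, and zero otherwise.

\head{Lemma 1.} {\it Let $k>0$. The edges of a bipartite graph of size at most $n^2$ can be partitioned into a graph $T$ and graphs called clusters so that $e(T[U])\le2k|U|$ for every vertex set $U$, and every cluster has minimum degree at least $k$ and a normalized matrix with $\sigma_2\le1-1/(98L^2)$.}

\head{Proof.} It suffices to find one cluster in a graph that has a subgraph with more than $2k$ edges per vertex, since we can then delete its edges and repeat. Put $\alpha=1/(2L)$ and choose a subgraph $K$ maximizing $e(K)^{1-\alpha}/|K|$. The maximum is at least $k$, because $(n^2)^\alpha=2$. Comparing $K$ with $K-v$ gives $\deg_K(v)\ge e(K)/|K|\ge k$.

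Let $(X,Y)$ partition $V(K)$, where $X$ has the smaller total degree, so that $e(X)\le e(Y)$. Maximality gives $e(X)^{1-\alpha}+e(Y)^{1-\alpha}\le e(K)^{1-\alpha}$. Multiplying by $e(K)^\alpha$ yields $2^\alpha e(X)+e(Y)\le e(K)$. Hence $e(X,Y)\ge e(X)/(3L)$, and (F3) applies with $\Phi=1/(7L)$. \hfill$\Box$

\head{Lemma 2.} {\it Let $s\ge1$. Let $M$ have at most $n$ rows and columns, each of squared length at most $s^{-3}L^{-10}$, and let $\sigma_2(M)\le1$. Let each of $D,D'$ be a sum of independent diagonal matrices with at most one nonzero entry, which lies in $[0,s]$. Suppose $\mathbb ED,\mathbb ED'\preceq(1+L^{-4})I$. Then almost surely
\[
\sigma_2(D_0^{1/2}MD_1^{1/2})^2\le\sigma_2(M)^2+O(L^{-4})
\]
for all diagonal $D_0,D_1$ with $0\preceq D_0\preceq D$, $0\preceq D_1\preceq D'$ and $\|D_0\|\le s$. The matrices $D$ and $D'$ may depend on each other.}

\head{Proof.} Obtain $N$ from $M$ by removing its top singular component. Then $\|N\|=\sigma_2(M)$, and no row or column has become longer. Put $a=1+L^{-4}$ and $\zeta=L^{-4}/s$. By (F2), almost surely $ND'N^{\top}\preceq aNN^{\top}+\zeta I$ and $N^{\top}DN\preceq aN^{\top}N+\zeta I$. Therefore
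\[
\|D_0^{1/2}ND_1^{1/2}\|^2\le a\|D_0^{1/2}N\|^2+\zeta s\le a(a\|N\|^2+\zeta)+\zeta s.
\]
The lemma follows because $M-N$ has rank at most one. \hfill$\Box$

\medskip
A {\it $(\theta,\xi,\gamma)$-matrix} is a nonnegative square matrix of order at most $n$ whose entries are at most $\theta$, whose row and column sums lie within $\xi$ of $1$, and which has $\sigma_2\le1-\gamma$.

\head{Lemma 3.} {\it If $3\xi<\gamma<1$, the support of a $(\theta,\xi,\gamma)$-matrix contains a perfect matching.}

\head{Proof.} Otherwise there is a zero submatrix $X\times Y$ whose complementary sets of rows and columns satisfy $|X'|<|Y|$ and $|Y'|<|X|$. Compress the matrix to the normalized indicator vectors of $X,X'$ and of $Y',Y$. The result is a triangular $2\times2$ matrix with diagonal entries at least $1-\xi$. As the original norm is at most $1+\xi$, we get $\sigma_2\ge(1-\xi)^2/(1+\xi)\ge1-3\xi$, a contradiction. \hfill$\Box$

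\head{Lemma 4.} {\it If $M$ is an $(L^{-80},L^{-11},L^{-3})$-matrix indexed by $V\times V$, then the digraph of its positive entries has a Hamilton cycle.}

\head{Proof.} Call the three parameters $\theta,\xi,\gamma$. Put $m=|V|\ge L^{80}/2$, $t=2\lceil L^5\rceil$ and $q=\lceil m/L^{20}\rceil$.

\step{Estimates for products.} A product of $s$ factors $M$ or $M^\top$, where $1\le s\le4t$, has row and column sums at most $2$ and entries at most $2\theta$. We claim that its entries lie in $[1/(2m),2/m]$ if $s\ge t$.

Let $J$ be the projection onto constant vectors. Then $M$ is within $2\xi$ in norm of $J+(I-J)M(I-J)$. Hence $M$ and $M^\top$ shrink every vector of sum zero by a factor $1-\gamma/2$. Let $u$ have all entries $1/m$. If $x$ has sum $1+O(t\xi)$, it follows that
\[
\|Mx-u\|\le(1-\gamma/2)\|x-u\|+O(t\xi)\|u\|,
\]
and likewise for $M^\top$. Since $t^2\xi=o(1)$, a product of between $t/2$ and $4t$ factors takes each coordinate vector to within $o(m^{-1/2})$ of $u$. The entries in question are inner products of two such vectors, which proves the claim.

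\step{Description of the switches.} A {\it frame} consists of distinct vertices $u_1,v_1,\ldots,u_t,v_t$ with arcs $u_iv_i$ and $u_{i+1}v_i$, where $u_{t+1}=u_1$. Adding disjoint paths from $v_i$ to $u_{i+2}$ for $i\le t-2$ produces a {\it switch}, with inputs $u_1,u_2$ and outputs $v_{t-1},v_t$. The arcs $u_iv_i$ give two paths covering the switch, from $u_1$ to $v_{t-1}$ and from $u_2$ to $v_t$. The arcs $u_{i+1}v_i$ give two covering paths with the outputs exchanged. These are the two {\it states} of the switch.

We take disjoint sets $X=\{x_1,\ldots,x_q\}$ and $Y=\{y_1,\ldots,y_q\}$, and $q-1$ switches. Paths lead from $x_1$ and $x_2$ to the inputs of the first switch. For $i<q-1$, paths lead from the outputs of switch $i$ to $y_i$ and to one input of switch $i+1$, and from $x_{i+2}$ to the other input. The outputs of the last switch lead to $y_{q-1}$ and $y_q$.

These paths and those inside the switches are called {\it links}. We give each link length $3t$ or $3t+1$, so that the vertex set $U$ of the whole structure satisfies $q\mid m-|U|$. Note that $|U|=O(L^{-10}m)$. For any choice of states, $U$ is covered by $q$ disjoint paths from $X$ to $Y$.

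\step{Construction of the switches.} Choose $X$ and $Y$ uniformly at random. Next choose a closed sequence $u_1,v_1,\ldots,u_t,v_t$ with probability proportional to $\prod_iM(u_i,v_i)M(u_{i+1},v_i)$. The total weight is ${\rm tr}(MM^\top)^t\ge1/2$. A given position thus holds a given vertex with probability at most $4/m$, and two positions agree with probability at most $8\theta$. So with probability $1-o(1)$ the sequence is a frame avoiding the $O(tq)$ vertices already used. Choose the frames one by one, conditioning on this event. Let $U_0$ consist of $X$, $Y$ and the frames. By (F1), almost surely
\[
M(v,U_0),\ M(U_0,v)=O(tq/m)=O(L^{-15})\quad\text{for all }v.
\]

For a link of length $s$ from $a$ to $b$, choose a walk with probability proportional to the product of its entries. Its $i$th internal vertex is $v$ with probability at most $4M^i(a,v)+4M^{s-i}(v,b)$. Two internal vertices agree with probability $O(\theta)$, since one of the three parts of the walk then has length at least $t$.

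Suppose that the set $U'$ used so far satisfies $M(v,U'),M(U',v)\le L^{-8}$ for all $v$. Then with probability $1-o(1)$ the walk is a path whose interior avoids $U'$. We condition on this event and go on to the next link. Summed over all links, the conditional probabilities of using a given vertex $v$ as an internal vertex are at most
\[
8\sum_{i=1}^{3t}\bigl(M^i(U_0,v)+M^i(v,U_0)\bigr)=O(L^{-10}).
\]
Each link adds at most $3t\theta$ to $M(v,U')$ and to $M(U',v)$. By (F1), the assumed bound almost surely persists to the end.

\step{Completion of the cycle.} Partition $V\setminus U$ at random into $q$-sets $V_1,\ldots,V_k$, and put $V_0=Y$ and $V_{k+1}=X$. By (F1), each matrix $(m/q)M[V_i,V_{i+1}]$ almost surely has row and column sums $1+O(L^{-8})$. Each $V_i$ can be coupled to lie almost surely in a binomial random subset of $V$ of density $(1+L^{-5})q/m$. Hence Lemma 2 with $s=L^{20}$ gives $\sigma_2\le1-\gamma/2$ for each of these matrices. By Lemma 3 there are perfect matchings from $V_i$ to $V_{i+1}$ for all $i$.

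Fixing any states, we have covered $V$ by disjoint cycles, each meeting $X$. Whenever the two paths of a switch lie on different cycles, change its state, which merges those cycles. Eventually each switch lies on one cycle. The links connect all switches and all of $X$, so only one cycle remains. \hfill$\Box$

\head{Lemma 5.} {\it Let $M_i$ be $(L^{-81},L^{-12},2L^{-3})$-matrices with row sets $A_i$ and column sets $B_i$, all pairwise disjoint. Let $F$ be any partition of $\bigcup_i(A_i\cup B_i)$ into pairs, such that contracting each $A_i\cup B_i$ turns $F$ into a connected multigraph. Then there are perfect matchings $N_i$ in the supports of the $M_i$ that form a single cycle together with $F$.}

\head{Proof.} First ignore the supports, and choose perfect matchings $N_i$ between $A_i$ and $B_i$ giving as few cycles as possible. If $ab,a'b'\in N_i$ lay on different cycles, replacing them by $ab',a'b$ would merge those cycles. So each $A_i\cup B_i$ lies on one cycle, and by connectivity there is only one cycle. Deleting $N_i$ leaves paths that pair up $A_i\cup B_i$. We can therefore replace the $N_i$ one at a time, once the lemma is known for a single matrix $M$ with rows $A$ and columns $B$.

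If every pair joins $A$ to $B$, identify its two elements and apply Lemma 4. Otherwise, colour the elements with $1$ and $2$, independently and uniformly for each pair, subject to the following rule. The two elements get equal colours exactly when the pair joins $A$ to $B$. The colour classes satisfy $|A^1|=|B^1|$ and $|A^2|=|B^2|$, and some pair contains both colours. By (F1) and Lemma 2, almost surely both matrices $2M[A^j,B^j]$ satisfy the hypothesis of Lemma 4.

Apply the first paragraph to these two matrices. Every pair of $F$ and every matching edge joins $A^1\cup B^2$ to $B^1\cup A^2$. Hence the pairings that arise always join rows to columns, and Lemma 4 applies to them. \hfill$\Box$

\medskip
For a weight function $g$ and a function $\varphi$ on a finite or countable set, write $g(\varphi)=\sum_xg(x)\varphi(x)$ and $\varphi(R)=\sum_{x\in R}\varphi(x)$.

\head{Lemma 6.} {\it Let a finite set carry weights $g\ge0$ and a reflexive, symmetric relation called conflict. Suppose that each element conflicts with elements of total weight at most $\Delta$, and let $10p\Delta\le1$. Draw each $x$ independently with probability $pg(x)$. Let $R$ consist of the drawn elements that conflict with no earlier drawn element, in some fixed order.

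Let $0\le\varphi\le1$, $10p\Delta\le\varepsilon\le1$ and $\mu\ge pg(\varphi)$. With probability at least $1-4e^{-c\varepsilon^2\mu}$, we have $|\varphi(R)-pg(\varphi)|\le\varepsilon\mu$, and the elements conflicting with drawn ones contribute at most $\varepsilon\mu/p$ to $g(\varphi)$.}

\head{Proof.} The last contribution is bounded by a sum of independent terms, each at most $\Delta$, with mean at most $p\Delta g(\varphi)\le\varepsilon\mu/(10p)$. By (F1) we may assume that it is at most $\varepsilon\mu/(5p)$. Expose the draws in order. The conditional expectations of the $\varphi$-values of rejected elements then sum to at most $\varepsilon\mu/5$. By (F1) we may assume that these values sum to at most $2\varepsilon\mu/5$, and that the $\varphi$-sum of all drawn elements is within $\varepsilon\mu/2$ of its mean. \hfill$\Box$

\medskip
Both theorems will follow from the next statement.

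\head{Proposition 7.} {\it Let $G$ be a $(d+2)$-regular Hamiltonian graph of order $n$, where $d\ge L^{299}$. Then $G$ has a bipartite subgraph $H$ with $\delta(H)\ge d/L^{78}$ and the following property. For every path $P$ in $H$ of even order at most $d/L^{240}$, the graph $G-V(P)$ is Hamiltonian, and $G$ has a Hamilton cycle containing $P$.}

\head{Proof.} Put
\[
\beta=L^{-50},\quad \kappa=dL^{-200},\quad \ell=10L,\quad \eta=L^{-5},\quad b=\lceil L^{26}\rceil,\quad p=L^{-19},\quad p'=L^{-32}.
\]

\step{Construction of the routes.} Fix a Hamilton cycle $C$ and a clockwise direction on it. The edges outside $C$ are {\it chords}. Let $\widetilde G$ be the $d$-regular bipartite graph with vertices $v^+,v^-$ for $v\in V(G)$ and edges $u^+v^-,v^+u^-$ for each chord $uv$. Apply Lemma 1 to $\widetilde G$ with $k=\beta d$, obtaining $T$ and between $1$ and $n^2$ clusters. For a vertex $x$ of a cluster $K$, put $w_K(x)=\deg_K(x)/d\ge\beta$.

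From now on an {\it arc} is an edge of $C$ with one of its two orientations. A {\it route} from a cluster $K$ to a cluster $K'$ is a sequence
\[
Q=(K,e_1,\ldots,e_t,K'),\qquad e_i=(y_i,z_i),\quad t\ge1,
\]
of alternately clockwise and anticlockwise arcs, starting with either, such that $y_1^-\in V(K)$, $z_t^+\in V(K')$ and $z_i^+y_{i+1}^-\in E(T)$ for $i<t$. Its {\it chords} are the edges $z_iy_{i+1}$. Its {\it terminals} are $y_1^-$ in $K$ and $z_t^+$ in $K'$. Its {\it steps} are its pairs of consecutive terms. Consecutive arcs are vertex-disjoint, because their directions alternate and $z_iy_{i+1}\notin E(C)$.

We shall delete the arcs of certain routes from $C$ and insert their chords. Each terminal then needs one more edge, which will come from its cluster.

Give $Q$ the weight
\[
f(Q)=\tfrac12\,w_K(y_1^-)\,d^{\,1-t}\,w_{K'}(z_t^+).
\]
These weights describe a random walk. From an arc $(y,z)$, the {\it forward walk} picks a uniformly random edge of $\widetilde G$ at $z^+$. If this edge belongs to a cluster, the walk stops at that cluster. If it is $z^+v^-\in E(T)$, the walk moves to the arc of opposite direction with tail $v$. The {\it backward walk} is defined symmetrically, using the edges at $y^-$.

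The graph $T$ can be oriented with all outdegrees at most $\lceil2\beta d\rceil$. Its bipartite adjacency matrix therefore has norm $O(\sqrt\beta\,d)\le d/2$. So either walk makes $s$ moves with probability at most $\sqrt n\,2^{-s}$, and
\[
\sum_{Q:\ t>\ell}(t+1)f(Q)=o(1).\eqno(1)
\]
Counted with multiplicity, the routes through a given arc have weight $1/2$, and those through a given chord have weight at most $2/d$. Given an arc or a step, the rest of the route is distributed according to the two independent walks. The routes with terminal $x$ in $K$ have weight $w_K(x)$, half for each direction of the end arc.

In particular, the routes starting at $K$ and those ending at $K$ both have weight $e(K)/d$. Thus $f$ is a circulation on the set of clusters. We write $f(X,Y)$ for the weight of the routes from clusters in $X$ to clusters in $Y$.

\step{Choice of a well connected set of clusters.} Choose a nonempty set $S$ of clusters minimizing $f(S,S^c)+\kappa\log|S|$. Comparison with the set of all clusters gives $f(S,S^c)\le2\kappa L$. A {\it split} is a partition $(X,Y)$ of $S$ into two nonempty sets. If $|X|\le|Y|$, then $f(X^c,X)=f(X,X^c)\ge f(S,S^c)+\kappa$. Hence $f(X,Y)\ge\kappa$ and $f(Y,X)\ge\kappa$ for every split.

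Start with all routes from $S$ to $S$, and delete those with more than $\ell$ arcs. As long as the remaining routes through some arc have total weight in $(0,\eta)$, delete them too. Call the surviving routes {\it admissible}, let $f_1$ be the restriction of $f$ to them, and let $\rho$ be the deleted weight.

For an arc $e$ at which a deletion occurs, let $m_e$ be the weight, with multiplicity, of all routes through $e$ having at least one end in $S$. Since the two walks are independent, the routes from $S$ to $S$ through $e$ have weight at most $2m_e^2$. The weight deleted at $e$ is therefore at most $\min(\eta,2m_e^2)\le\sqrt{2\eta}\,m_e$. Every route counted by $m_e$ is either deleted or runs between $S$ and $S^c$. By (1),
\[
\rho\le1+\sqrt{2\eta}\,\bigl(\ell(\rho+4\kappa L)+1\bigr),
\]
so $\rho\le\kappa/2$. Thus the inadmissible routes with an end in $S$ have weight at most $5\kappa L$. Every split satisfies $f_1(X,Y)\ge\kappa/2$ and $|f_1(X,Y)-f_1(Y,X)|\le5\kappa L$.

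By (F5) there is a weight $h$ with $0\le h\le10Lf_1$ such that $g=f_1+h$ is a circulation on $S$. After removing directed cycles from $h$, it is a sum of flows along paths, of total value at most $5\kappa L$. Consequently:
\begin{itemize}
\item $g\le L^2f$, and $g(X,Y)=g(Y,X)\ge\kappa/2$ for every split;
\item the routes starting at any one cluster have $h$-weight at most $5\kappa L$, and so do those ending there.
\end{itemize}

\step{Definition of windows and conflicts.} Let $W$ be the set of edges of $C$ that lie on admissible routes. Each carries $f_1$-weight at least $\eta$ in some direction, and $|W|\ge\beta^2d/2$. Divide $W$, in its cyclic order, into {\it blocks} of between $b$ and $2b$ consecutive members. A {\it window} is the set of endpoints of the edges in two consecutive blocks. A window has at most $8b$ vertices, and each vertex lies in at most three windows.

A chord is {\it thin} if one of its two copies lies in $T$. Every vertex set $U$ spans at most $4\beta d|U|$ thin chords. Hence, in any family of windows, the average number of thin chords from a member to the union of the family is at most $192b\beta d$. At least half of the members have at most $400b\beta d$ such chords. Starting with all windows, give these members level $1$, remove them, and repeat with levels $2,3,\ldots$. At most $L+1$ levels are used.

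A thin chord $uv$ is {\it rare} for a window $I$, at its end $u$, if $u\in I$ and $v$ lies in a window whose level is at least that of $I$. Each window has at most $400b\beta d$ rare chords.

Two admissible routes {\it conflict} if an arc of one meets an arc of the other, or if each has a chord rare for the same window. An admissible route is {\it bad} if two of its arcs meet or two of its chords are rare for the same window. Each admissible route conflicts with routes of total $g$-weight at most
\[
L^2\bigl(3\ell+6\ell\cdot800b\beta\bigr)\le L^4.\eqno(2)
\]

Fix an arc or a step, and a family $\mathcal I$ of at most $\kappa$ windows. Generate the rest of a route by the two walks, one after the other. Call the outcome {\it clean} if it is admissible and, at every move,
\begin{itemize}
\item the new chord is not rare at the end that the walk leaves, and
\item the new arc avoids the windows in $\mathcal I$ and all windows meeting previously known arcs.
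\end{itemize}
Each of the first $\ell$ moves of either walk violates one of these conditions with probability $O(b\beta+(\kappa+\ell)b/d)$. Therefore
\[
\Pr(\text{the route is admissible but not clean})\le L^{-20}.\eqno(3)
\]
In a clean route, each new chord is rare only for windows that are outside $\mathcal I$ and meet no earlier arc. In particular, a clean route is not bad.

\step{Exclusion of bad routes from the splits.} We claim that, for every split,
\[
\text{the bad routes from $X$ to $Y$ have $g$-weight }O(L^{-16})\,g(X,Y).\eqno(4)
\]
Call a cluster {\it high} if it is outside $X$. Call an arc {\it high} if the forward walk from it ends outside $X$ with probability at least $1/2$. All other terms are {\it low}. Let $\nu$ be the total $f$-weight of all occurrences of steps from a low term to a high term. Every route from $X$ to $Y$ has such a step. By (3), the bad ones have $f$-weight at most $L^{-20}\nu$.

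If a route starts in $X$ and has reached a high term, then it ends outside $X$ with probability at least $1/2$. If it starts outside $X$ and has reached a low arc, then it ends in $X$ with probability at least $1/2$. Hence $\nu\le2\sum(t+1)f(Q)$, where the sum is over the routes between $X$ and $X^c$ in either direction. By (1), $\nu=O(L)f(X,X^c)$. Finally, $f(X,X^c)\le g(X,Y)+5\kappa L=O(L)g(X,Y)$ and $g\le L^2f$. This proves (4).

\step{Construction of $H$.} Fix $K^*\in S$. Call a vertex $x$ of $K^*$ {\it usable} if, for each direction of the end arc, at least half of the $f$-weight of the routes with terminal $x$ in $K^*$ is admissible. Only $O(\kappa L/\beta)=o(\beta d)$ vertices are unusable.

Apply Lemma 6 to the usable vertices, with unit weights and sampling rate $L^{-27}$. Here two vertices conflict if their underlying vertices of $G$ lie in a common window, so $\Delta\le48b$. Almost surely every vertex of $K^*$ has at least $\beta dL^{-27}/4$ selected neighbours. Let $H$ be induced in $K^*$ by such a selection. Its underlying vertices are distinct, so we may regard $H$ as a subgraph of $G$. It satisfies $\delta(H)\ge d/L^{78}$.

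Now let $P$ be as in the statement. For each vertex $x$ of $P$ and each of the two directions, choose in turn a clean route with terminal $x$ in $K^*$ and an end arc of that direction. Take $\mathcal I$ to be the windows that meet an earlier route or an edge of $C$ incident with $P$. Such a route exists by usability and (3). Let $R_0$ be the set of these $2|P|$ routes. Since no window contains two vertices of $P$, the family $R_0$ has the following property.
\begin{itemize}
\item[($*$)] Its arcs are pairwise disjoint, except for the two end arcs at each vertex of $P$. No window has two rare chords among the chords of its routes.
\end{itemize}

\step{The first random selection.} Call an admissible route {\it available} if it is not bad and conflicts with no member of $R_0$. By (2), the routes conflicting with $R_0$ have $g$-weight $O(\kappa L^{-36})$. Apply Lemma 6 to the available routes, with weights $g$, rate $p$ and $\Delta=L^4$. Call the result $R_1$. Then $R_0\cup R_1$ satisfies ($*$).

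For $K\in S$ and $u\in V(K)$, put $\varphi_{K,u}(Q)=\beta/w_K(x)$ if $Q$ has a terminal $x$ in $K$ that is a neighbour of $u$ in $K$. Put $\varphi_{K,u}(Q)=0$ otherwise. Write $R(X,Y)$ for the number of routes of a family $R$ from $X$ to $Y$. Almost surely the following statements hold.
\begin{itemize}
\item[(a)] Every block contains an arc of $R_0\cup R_1$.
\item[(b)] For every split, $R_1(X,Y)=(1+O(L^{-14}))pg(X,Y)$. The routes from $X$ to $Y$ that are bad or conflict with $R_0\cup R_1$ have $g$-weight $O(L^{-14})g(X,Y)$.
\item[(c)] For all $K\in S$ and $u\in V(K)$, we have $\varphi_{K,u}(R_1)=(1+O(L^{-14}))p\beta\deg_K(u)$.
\end{itemize}

For (a), consider a block with no arc of $R_0$. At most two of its edges meet arcs of $R_0$. Apply (3) at each of the other edges, with $\mathcal I$ the windows meeting $R_0$. The clean routes obtained are available, and each uses only one edge of the block. Their total weight is at least $(b-2)\eta/2$. Since $pb\eta\ge L^2$, Lemma 6 with $\varepsilon=1/2$ gives (a).

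For (b), use (4) and Lemma 6 with $\varepsilon=L^{-14}$. A given split fails with probability at most $4\exp(-cL^{-47}g(X,Y))$. Since $\kappa\ge L^{99}$, (F4) shows that these probabilities have sum $n^{-\omega(1)}$.

For (c), note that $f(\varphi_{K,u})=\beta\deg_K(u)\ge\kappa L^{100}$. Passing from $f$ to $g$ and removing the routes conflicting with $R_0$ changes this by $O(\kappa L)$. By (3), removing the bad routes changes it by a proportion $O(L^{-20})$. Now apply Lemma 6 with $\varepsilon=L^{-14}$.

\step{Exclusion of unwanted cycles.} Let $R\supseteq R_0\cup R_1$ be a family of admissible routes satisfying ($*$). Obtain $G_R$ from $C$ by deleting the arcs of $R$, inserting its chords, and removing the now isolated vertices of $P$. The terminals outside $P$ have degree one in $G_R$, and all other vertices have degree two. We claim that $G_R$ is a union of paths, called {\it chains}, each containing $O(L^{27})$ edges of $W$.

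Consider the segments of $C$ left in $G_R$ after the arcs are deleted. By (a), both ends of each segment lie in one window, and the segment has at most $4b$ edges of $W$. Assign such a window and its level to the segment.

Since the arcs of a route alternate in direction, each inserted chord joins two clockwise-first ends or two clockwise-last ends of segments. It cannot join the two ends of one segment. Suppose that a segment is joined at both ends to segments of level at least its own. Then two distinct chords are rare for its window, contrary to ($*$).

A segment of least level on a cycle would be of this kind, so $G_R$ has no cycle. For the same reason, once the levels along a chain stop increasing they strictly decrease. Thus a chain has at most $2(L+1)$ segments, which proves the claim.

\step{The second random selection.} Take the admissible routes that are not bad and do not conflict with $R_0\cup R_1$. Make a {\it compulsory} copy of each with weight $g/10$, and an {\it optional} copy with weight $g$. In addition to the earlier conflicts, let two copies conflict if they have arcs on the same chain of $G_{R_0\cup R_1}$.

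The routes with an arc on a given chain have $g$-weight $O(L^{29})$. So Lemma 6 applies with $\Delta=O(L^{30})$ and rate $p'$. Let $R_2$ and $R_3$ be the selected compulsory and optional copies. The family $R_0\cup R_1\cup R_2\cup R_3$ satisfies ($*$).

Fix a split and put $\lambda=g(X,Y)$. Call a chain {\it crossing} if one of its ends is a terminal in a cluster of $X$ and the other is a terminal in a cluster of $Y$. Except with probability $O(\exp(-cL^{-32}\lambda))$, the following statements hold.
\begin{itemize}
\item[(d)] $R_2(Y,X)\le p'\lambda/5$ and $R_3(X,Y)\ge p'\lambda/2$.
\item[(e)] Either some crossing chain of $G_{R_0\cup R_1}$ contains no arc of $R_2\cup R_3$, or some route of $R_2$ from $X$ to $Y$ has no arc on a crossing chain.
\end{itemize}

Statement (d) follows from (b) and Lemma 6. For (e), let $N$ be the number of crossing chains. If $N\le\lambda/L^{30}$, then the routes with arcs on these chains have weight $O(\lambda/L)$. In this case (b) and Lemma 6 give the second alternative.

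If $N>\lambda/L^{30}$, let $\varphi(Q)$ be the number of crossing chains containing arcs of $Q$, divided by $\ell$. Apply Lemma 6 with $\mu=N/(4\ell)$ and $\varepsilon=1$. It shows that at most $N/2$ crossing chains contain selected arcs, which gives the first alternative.

By (F4), almost surely (d) and (e) hold for all splits. Lemma 6 also gives, almost surely,
\[
\varphi_{K,u}(R_2\cup R_3)=O(L^{-13})\,p\beta\deg_K(u)\quad\text{for all }K\in S,\ u\in V(K).\eqno(5)
\]

\step{Verification of balance and connectivity.} By (b) and (d), for each split the number of routes of $R_0\cup R_1\cup R_2$ from $Y$ to $X$ exceeds the number from $X$ to $Y$ by at most
\[
|R_0|+O(L^{-14}p\lambda)+p'\lambda/5\le p'\lambda/2\le R_3(X,Y).
\]
By (F5), we can add a subset of $R_3$ to obtain a family $R$ in which equally many routes start and end at each cluster.

Every split has a crossing chain in $G_R$. This is clear under the first alternative of (e). Under the second, let $Q\in R_2$ be the route provided. The chains that it cuts are not crossing, and no other route of $R_2\cup R_3$ cuts them. They are rearranged into chains of $G_R$ whose ends are the old ends together with the two terminals of $Q$. An odd number of these ends belong to clusters in $X$, so one of the new chains is crossing.

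For $K\in S$, let $A_K$ and $B_K$ be the sets of chain ends of $G_R$ that are terminals in $K$, on its two sides. The path $P$ has equally many vertices on each side of $K^*$, and each is a terminal of exactly two routes. Hence $|A_K|=|B_K|$ for all $K\in S$. To obtain a Hamilton cycle of $G$ containing $P$, add $P$ as one more chain and assign its ends to $K^*$. They lie on opposite sides, so the equalities still hold.

\step{Verification of expansion.} Define a matrix $M_K$ with rows $A_K$ and columns $B_K$ by
\[
M_K(u,x)=\frac1{p\,d\,w_K(u)w_K(x)}\quad\text{if }ux\in E(K),
\]
and $M_K(u,x)=0$ otherwise. Its entries are at most $L^{119}/d\le L^{-81}$. The row or column sum at $u$ equals $\varphi_{K,u}(R\setminus R_0)/(p\beta\deg_K(u))$, up to an error $O(|P|L^{119}/d)$. By (c) and (5), this sum is $1+O(L^{-13})$.

Call $x\in V(K)$ {\it exceptional} if it is a terminal of $R_0$, or if the routes with terminal $x$ in $K$ have $h$-weight greater than $L^{-5}w_K(x)$. There are $O(dL^{-144})$ exceptional vertices. Their rows and columns in $M_K$ have total squared length $O(L^{-25})$, so deleting them changes $\sigma_2$ by $O(L^{-12})$.

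For the rest of $M_K$, apply Lemma 2 to the normalized matrix of $K$, with $s=1/(p\beta)=L^{69}$. The rows and columns of that matrix have squared length at most $1/(\beta d)\le s^{-3}L^{-10}$. The independent draws for both selections can be made in advance for all admissible routes, ignoring the unavailable ones later. Each drawn route with a nonexceptional terminal $x$ in $K$ contributes $1/(pw_K(x))$ to the diagonal entry at $x$. The expected entry is at most $(1+2p'/p)(1+L^{-5})\le1+L^{-4}$. Hence, almost surely,
\[
\sigma_2(M_K)\le1-1/(98L^2)+O(L^{-4})\le1-2L^{-3}\quad\text{for all }K\in S.
\]

Fix an outcome in which all the above events hold. Lemma 5 applies to the matrices $M_K$, with $F$ pairing the two ends of each chain. The resulting matchings consist of edges of $G$, and they join all chains into one cycle. If $P$ was not added, this is a Hamilton cycle of $G-V(P)$. If $P$ was added, it is a Hamilton cycle of $G$ containing $P$. \hfill$\Box$

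\head{Proof of Theorem 1.} We may assume that $r\ge L^{300}$. Apply Proposition 7 with $d=r-2$. Since $2j\le d/L^{240}\le\delta(H)$, the graph $H$ contains a path $P$ of order $2j$. A Hamilton cycle of $G-V(P)$ has length $n-2j$. \hfill$\Box$

\head{Proof of Theorem 2.} Put $t=\lceil32n/r\rceil$, and let $q$ be the odd member of $\{3t,3t+1\}$. Take $H$ from Proposition 7.

\step{Construction of an adjustable path.} After any $3q$ vertices are deleted from $H$, its minimum degree still exceeds $\sqrt n+1$. Two neighbours of any remaining vertex then have a second common neighbour, so every remaining vertex lies on a $4$-cycle. We can thus greedily find a path $P=a_0a_1\cdots a_{3q}$ in $H$ with $a_{3i}a_{3i+3}\in E(H)$ for $0\le i<q$. Using these extra edges, $P$ can be shortened by any even number up to $2q$.

The order of $P$ is even and less than $(r-2)/L^{240}$. So $G$ has a Hamilton cycle consisting of $P$ and another path $P'$. Let $G'$ be obtained from $G$ by deleting the interior of $P$. Then $\delta(G')\ge r/2$.

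\step{Shortening of the other path.} We adapt a lemma of Dragani\'c, Munh\'a Correia and Sudakov [9] so that it preserves parity. We claim that every path $v_1v_2\cdots$ in $G'$ with more than $4t$ vertices can be shortened by an even number between $2$ and $5t$, keeping its ends.

Put $A=\{v_4,v_8,\ldots,v_{4t}\}$. If two vertices of $A$ have a common neighbour off the path, we shorten the path through that neighbour. Otherwise at least $tr/2-4t^2-n\ge8n$ edges join $A$ to vertices $v_k$ with $k>4t$. For at least $4n$ of these edges, the indices $k$ have the same parity.

Divide this part of the path into at most $2n/t$ intervals of at most $t$ vertices. One interval receives at least $2t$ of the $4n$ edges, and those edges contain a cycle. Let $v_i$ be the first vertex of $A$ on this cycle, and let its neighbours there be $v_k,v_l$ with $k<l$. Let $v_j$ be the other neighbour of $v_l$ on the cycle. Then $i<j<k<l$, and the path
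\[
v_1\cdots v_iv_kv_{k-1}\cdots v_jv_lv_{l+1}\cdots
\]
is shorter by $(j-i-1)+(l-k-1)$. This number is even, positive and at most $5t$, which proves the claim.

\step{Verification of the lengths.} Apply the claim repeatedly to $P'$, and fill the gaps by shortening $P$, which is possible since $2q\ge5t$. We obtain every length of the same parity as $n$ from $3q+4t$ to $n$. Here $3q+4t\le500n/r$.

Finally, a graph of order $n$ with more than $200n^{3/2}$ edges has cycles of all even lengths from $4$ to $4\sqrt n$, by the theorem of Bondy and Simonovits [3]. As $500n/r<4\sqrt n$, this gives the remaining lengths when $n$ is even. For the statement in Section 1 about projective planes, see Singer [17]. \hfill$\Box$

\section{Open problems}

Our proof loses powers of $\log n$ at several points, and it does not decide Question 1. The following problem lies between that question and Theorem 1.

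\head{Problem 2.} Is there a constant $r_0$ such that, for all $r\ge r_0$, every $r$-regular Hamiltonian graph of order $n$ contains an $(n-2)$-cycle?

\medskip
For degrees below $\sqrt n$, Theorem 1 covers only the top of the range of lengths.

\head{Problem 3.} Suppose that $r$ is at least a sufficiently large power of $\log n$. Does every $r$-regular Hamiltonian graph of order $n$ contain a $k$-cycle for all $k\equiv n\pmod2$ with $n/2\le k\le n$?

\medskip
Regularity is used above to make $f$ a circulation, and Zhan's graphs show that some such assumption is necessary.

\head{Problem 4.} Determine the supremum of the numbers $a$ for which every large Hamiltonian graph $G$ of order $n$, with $\delta(G)$ at least a suitable power of $\log n$ and maximum degree at most $a\,\delta(G)$, contains an $(n-2)$-cycle.

\medskip
By Theorem 1 and [21], this supremum lies between $1$ and $4$.

\end{document}
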